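# Cap diagrams, lattice paths and Kostant's theorem for $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(M|2n)$

Claude

*Autonomous unpublished manuscript*

**Contents.** 0. Introduction. 1. Definitions and the main theorem. 2. Analysis of the state sum. 3. Recollections. 4. Proof of the main theorem.

## 0. Introduction

**A. The object of study.** Let $\mathfrak g$ be one of the complex Lie superalgebras $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(2m+1|2n)$, $\mathfrak{osp}(2m|2n)$. We refer to these as types A, B and D. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be a Borel subalgebra and $L$ a finite-dimensional simple $\mathfrak g$-module. We study the $\mathfrak h$-modules
$$H^i(\mathfrak n,L),\qquad i\ge 0 .$$
For a reductive Lie algebra they were found by Kostant [Ko]: each element of the Weyl group contributes one weight. In the super case the Borel subalgebras are not all conjugate, the cohomology can be infinite-dimensional, and weights can repeat. This paper determines the cohomology for all $\mathfrak b$, all $L$ and all $i$.

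**B. Earlier work.** Kapranov and Pimenov [KP] treated trivial coefficients in type A, in connection with derived varieties of complexes. They proved that each weight occurs at most once, for every $\mathfrak b$, and they found the weights that occur. They asked whether simple spectrum persists for other superalgebras, and they singled out nontrivial coefficients as a much harder problem.

For the distinguished Borel subalgebra of $\mathfrak{gl}(m|n)$, that problem was solved by Serganova [Se] and Brundan [Br]; see [SZ] for an explicit formula. For the other Borel subalgebras the answer is known to be a Kazhdan–Lusztig polynomial [CLW2, BLW]. Cao and Lam [CL] gave an algorithm for these polynomials, and Hirota [Hi] found closed formulas for some of them.

In the orthosymplectic case the characters were computed by Gruson and Serganova [GS1, GS2]. Super duality [CLW1] expresses the cohomology for distinguished Borel subalgebras through classical Kazhdan–Lusztig polynomials. Closed formulas exist for special families, such as oscillator modules [CKW]. The relation with Borel–Weil–Bott theory is discussed in [Co, GN]. We know of no earlier closed formula covering all $L$ and all $\mathfrak b$, in any of the three types.

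**C. The result.** Theorem 1.3.2 writes $\sum_i q^i\dim H^i(\mathfrak n,L)_\mu$ as a finite sum without signs. The sum runs over colored families of lattice paths attached to the cap diagram of $L$. Its index set depends on neither $\mathfrak b$ nor $\mu$, which only decide where the paths are evaluated. We deduce the following in §4.3.

1. Each weight occurs in degrees of one parity. Its total multiplicity is at most an explicit number $m(L)$, and this bound is attained for every Borel subalgebra.
2. In type A, $m(L)$ is given by a hook formula. The spectrum is simple exactly when the caps of $L$ are nested in one chain.
3. For the trivial module $m(L)=1$ in all three types. This contains the main theorem of [KP] and answers their question for $\mathfrak{osp}$.
4. The formula extends to all parabolic subalgebras with even Levi part, and hence to derived varieties of complexes with coefficients. The generating series are rational, even with the cohomological degree recorded.

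We do not treat the exceptional superalgebras, or parabolic subalgebras whose Levi part is not even.

**D. Structure of the paper and method.** Section 1 states the theorem. Section 2 shows that the sum is a linear functional on a commutative ring and derives its identities. Section 3 recalls the two substantial results that we import: the action of translation functors on simple modules, and the purity of the Duflo–Serganova functor. Section 4 proves the theorem.

We first treat a class of standard weights by the usual wall-crossing recursion, and then pass to all weights by odd reflections. The second step adapts an idea of [KP], who compare adjacent Borel subalgebras through a formality statement for $\mathfrak{sl}(1|1)$. With nontrivial coefficients, we obtain that formality from purity. No Kazhdan–Lusztig theory is used.

## 1. Definitions and the main theorem

### 1.1. Words

**A. Borel subalgebras and weights.** Put $N=m+n$, and fix $\mathfrak h$ and a Borel subalgebra of $\mathfrak g_{\bar0}$. A sequence $\epsilon$ of $m$ pluses and $n$ minuses orders the standard basis of $\mathfrak h^*$ as $\delta_1,\dots,\delta_N$, with $(\delta_i,\delta_j)=\epsilon_i\delta_{ij}$. It determines a Borel subalgebra $\mathfrak h\oplus\mathfrak n_\epsilon$. The positive roots are the $\delta_i-\delta_j$ with $i<j$ and, in types B and D, all roots with nonnegative coordinates.

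In type D, let $\sigma$ be the automorphism changing the sign of the last $\delta_i$ with $\epsilon_i=+$. Up to conjugation and $\sigma$, we have listed all Borel subalgebras.

All modules are finite-dimensional weight modules with weights in $\sum\mathbb Z\delta_i$, considered up to parity shift. The simple modules thus omitted are character twists of these, or are typical. For typical modules the answer is the classical one, by the argument of §4.1B.

Let $\rho=\rho_{\bar0}-\rho_{\bar1}$. We encode a pair $(\epsilon,\mu)$ by the *word*
$$w=a_1^{\epsilon_1}\cdots a_N^{\epsilon_N},\qquad a_i=(\mu+\rho,\delta_i),$$
and put
$$H^i_w(M)=H^i(\mathfrak n_\epsilon,M)_\mu,\qquad P_M(w)=\sum_iq^i\dim H_w^i(M).$$
Let $\operatorname{inv}(w)$ be the number of positive even roots $\beta$ with $(\mu+\rho,\beta^\vee)<0$. We abbreviate $\mathsf X_a=a^+a^-$ and $\mathsf Y_a=a^-a^+$.

**Lemma 1.1.1.** *Consider the polynomial $q^{-\operatorname{inv}(w)}P_M(w)$.*

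*(a) It is unchanged when two adjacent letters with $a_i\ne a_{i+1}$ are exchanged. It vanishes if two adjacent letters are equal, signs included.*

*(b) In types B and D it is unchanged when $a_N$ is replaced by $-a_N$, provided that in type D with $\epsilon_N=+$ we also replace $M$ by $M^\sigma$. It vanishes if the last letter is $0^-$.*

*Proof:* In type D with $\epsilon_N=+$, the automorphism $\sigma$ preserves $\mathfrak n_\epsilon$ and $\rho$, which gives (b).

In the other cases, use the Hochschild–Serre spectral sequence of the minimal parabolic subalgebra of the relevant simple root $\alpha$. If $\alpha$ is not isotropic, the claim is Kostant's theorem for $\mathfrak{sl}(2)$ or $\mathfrak{osp}(1|2)$.

If $\alpha$ is isotropic and $a_i\neq a_{i+1}$, only typical $\mathfrak{gl}(1|1)$-modules are involved. They are sums of two-dimensional simple modules. For the two Borel subalgebras, the cohomology of such a module is its highest or its lowest weight line, in degree $0$. The two lines give the same $\mu+\rho$. $\square$

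**B. Admissible words and cores.** The *position* of a letter $a^\pm$ is $a$ in type A and $|a|$ in types B and D. The positions form a coset of $\mathbb Z$ in type A, the set $\{\frac12,\frac32,\dots\}$ in type B, and the set $\{0,1,\dots\}$ in type D.

Call $w$ *nonnegative* if we are in type A or if all $a_i\ge0$. In types B and D, let $w^+$ consist of the nonnegative letters of $w$, followed by the negative ones in reverse order with each $a_i$ replaced by $|a_i|$. Moving the last negative letter to the end and repeating, we get from Lemma 1.1.1
$$P_M(w)=q^{\operatorname{inv}(w)-\operatorname{inv}(w^+)}P_{M'}(w^+).\tag{1.1.2}$$
Here $M'=M^\sigma$ if we are in type D and $w$ has an odd number of letters $a^+$ with $a<0$. Otherwise $M'=M$. So it suffices to treat nonnegative words.

A nonnegative word is *admissible* if the signs of the letters at each position alternate and, in type D, the last letter at position $0$ is not $0^-$. By Lemma 1.1.1, $P_M$ vanishes on all other nonnegative words.

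Suppose $w$ has $p$ plus letters and $p'$ minus letters at position $a$. Put $\kappa(a)=p-p'$ and $k_a=\min(p,p')$. We call $\kappa$ the *core* of $w$ and $k_a$ the *number of pairs* at $a$. The *atypicality* is $r=\sum k_a$.

The core is an invariant of the central character of $\mu$. Hence every simple module $L$ has a core, and $H_w(L)=0$ unless $w$ has the same core, by the Casselman–Osborne theorem. In type D we speak of types $\mathrm D_0$ and $\mathrm D_1$ according as $\kappa(0)=0$ or $1$. Finally, set
$$\ell(w)=\operatorname{inv}(w)+\sum_a\binom{k_a}{2},$$
except that in type D the term with $a=0$ is replaced by $k_0(k_0-1+\kappa(0))$.

### 1.2. Cap diagrams

**A. Diagrams and simple modules.** Fix a core. The positions with $\kappa(a)=0$ are called *vertices*. Number them consecutively, by $\mathbb Z$ in type A and by $1,2,\dots$ in types B and D. The *edge* $e$ lies between the vertices $e$ and $e+1$. In types B and D there is also an edge $0$.

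A *cap diagram* $\lambda$ consists of $r$ noncrossing caps joining pairs of vertices, such that every vertex under a cap is an end of a cap. The remaining vertices are *rays*. In types B and D, an outermost cap lying to the left of all rays may carry a dot. The diagram is determined by $r$ and the set $A(\lambda)$ of left ends of its undotted caps. We use the following notation.

- $|\lambda|$ is the sum of the left ends of all caps.
- If $(i,i+1)$ is a cap, $\lambda\setminus i$ is obtained by deleting these two vertices and lowering the later numbers by $2$.
- In types B and D, $\lambda^*$ is obtained by adding or removing the dot on the cap at vertex $1$. If vertex $1$ is a ray, $\lambda^*=\lambda$.

The simple modules with a given core are labelled by cap diagrams. This is a rewriting of the classification in [GS1, §§5–6] and [GH, §3]; for dotted caps compare [ES].

Take the word of the highest weight for the following sign sequence. In type A it is $+\cdots+-\cdots-$. In types B and D it ends with as many blocks $+-$, respectively $-+$, as possible. Then $A(\lambda)$ consists of the vertices that carry a pair, with one exception. In type B with $\kappa(\frac12)=0$, vertex $1$ is included only if the letter $(\frac12)^+$ occurs.

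In types A, B and $\mathrm D_1$ this gives a bijection $\lambda\mapsto L(\lambda)$. In type $\mathrm D_0$ we put $L(\lambda^*)=L(\lambda)$ when $\lambda^*\neq\lambda$. When $\lambda^*=\lambda$, there are two modules $L(\lambda^+)$ and $L(\lambda^-)$, distinguished by the sign of $a_N$ and exchanged by $\sigma$. If $m=0$, only $\lambda^+$ occurs. All other simple modules in type D are $\sigma$-invariant.

**B. Clusters.** The rays cut $\lambda$ into *clusters* $\lambda_g$. In types B and D, $\lambda_g$ consists of the caps with exactly $g$ rays to their left. In type A we number the clusters from left to right so that all nonempty ones have $g>0$. Let $h_g$ be the number of caps in $\lambda_g$.

Let $\eta$ be a cluster with $h$ caps, with its vertices renumbered $1,\dots,2h$. For $S\subset\{1,\dots,2h\}$ we define $l_\eta(S)\in\mathbb N[q]$. It equals $1$ if $h=0$. Otherwise
$$
\begin{aligned}
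l_\eta(S)&=\sum_{p\ge s}q^{p-s}\,l_{\eta\setminus p}(S\setminus\{s\}),\qquad s=\max S,\\
l_\eta(\varnothing)&=q\,l_\eta(\{1,2\})+\big[(1,2)\text{ is a dotted cap}\big]\,l_{\eta\setminus1}(\varnothing).
\end{aligned}\tag{1.2.1}
$$
The first sum runs over the undotted caps $(p,p+1)$, and the bracket is $1$ or $0$. Unwinding (1.2.1) writes $l_\eta(S)$ as a sum of monomials indexed by certain orderings of the caps. Up to normalization, these are the polynomials of Lascoux–Schützenberger [LS] and Boe [Bo].

### 1.3. Paths and the formula

**A. Atoms.** A *path* is an integer function $\gamma$ on the edges with $\gamma(i)-\gamma(i-1)=\pm1$. It goes *up* or *down* at the vertex $i$ according to this sign. Define functions of a path by
$$Z_e=q^{\gamma(e)},\qquad X_i=\begin{cases}q^{\gamma(i)}&\text{if down at }i,\\0&\text{if up at }i,\end{cases}\qquad Y_i=\begin{cases}0&\text{if down at }i,\\q^{\gamma(i-1)}&\text{if up at }i.\end{cases}$$
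To an admissible word we attach a list of *atoms* $f_1,\dots,f_r$ by reading the positions from left to right. A position $a$ with $k>0$ pairs contributes $k$ atoms, as follows.

- Suppose $a$ is the vertex $i$, and is not the position $0$ in type D. It contributes $X_i,Z_i,\dots,Z_i$ if its first letter is $a^+$. It contributes $Z_{i-1},\dots,Z_{i-1},Y_i$ if its first letter is $a^-$.
- Any other position contributes $Z_e,\dots,Z_e$, where $e$ is the last vertex at or before $a$. If there is no such vertex, $e=0$.

**B. States.** A *state* of $\lambda$ consists of two pieces of data.

The first is a subset $S_g$ of the vertices of each nonempty cluster, with $|S_g|=h_g$ if $g>0$ and with no condition if $g=0$. Let $\gamma_g$ be the path that goes down exactly at $S_g$ and at all vertices to the left of the cluster. Normalize it to be $0$ on the edge just to the right of the cluster. Put
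$$\omega(S_g)=l_{\lambda_g}(S_g)\;q^{(h_g-|S_g|)^2-\sum_{i\in S_g}\gamma_g(i)} .$$
In types B and D we also use the paths $\gamma_{-g}(e)=e+g$ for $g>0$.

The second is a sequence of *colors* $c_1,\dots,c_r\in\mathbb Z$ in which exactly $h_g$ terms have absolute value $g$. In type A all colors are positive. For $\lambda^+$ the number of negative colors must be even, and for $\lambda^-$ it must be odd.

Let $j_g$ be the number of colors equal to $-g$, and let $\operatorname{inv}(c)=\#\{i<j: c_i>c_j\}$. The *weight* of the state and the *state sum* are
$$\operatorname{wt}(S,c)=q^{-2\operatorname{inv}(c)-\sum_{g>0}j_g(j_g+1)}\prod_g\omega(S_g),$$
$$\Phi_\lambda(f_1\cdots f_r)=\sum_{(S,c)}\operatorname{wt}(S,c)\,f_1(\gamma_{c_1})\cdots f_r(\gamma_{c_r}).\tag{1.3.1}$$

**Theorem 1.3.2.** *Let $w$ be an admissible word with the same core as $L(\lambda)$, and let $f_1,\dots,f_r$ be its atoms. Then*
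$$\sum_iq^i\dim H^i_w(L(\lambda))=q^{\ell(w)}\,\Phi_\lambda(f_1\cdots f_r).$$

Together with (1.1.2) and the vanishing statements of §1.1B, this determines $H^\bullet(\mathfrak n,L)$ for all $\mathfrak b$ and $L$.

**Examples 1.3.3.** (a) Let $\mathfrak g=\mathfrak{gl}(2|2)$ and $L=\mathfrak{psl}(2|2)$. The caps are $(1,2)$ and $(3,4)$. Two states have nonzero weight: $S=\{1,3\}$ has weight $q^2$, and $S=\{1,2\}$ has weight $q^4$.

Take $\epsilon=(+,-,+,-)$, with simple roots $\alpha_1,\alpha_2,\alpha_3$, and $\mu=-\alpha_1-\alpha_3$. The atoms are $X_1,Z_1$ and $\ell=1$, so $P_L=q+q^3$. The class of degree $1$ comes from an outer derivation of $\mathfrak{psl}(2|2)$.

(b) Let $\mathfrak g=\mathfrak{osp}(3|2)$, and let $\lambda$ be the cap $(i,i+1)$ with $i\ge2$. There is one state of positive color and one of negative color, and $\Phi_\lambda(Z_e)=q^{|e-i|}+q^{e+i-2}$.

## 2. Analysis of the state sum

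### 2.1. The polynomials $l_\eta$

We write a subset $S$ as a string of letters $D$ (elements of $S$) and $U$ (non-elements). For a string $S'$, let $S'_{DU}$ and $S'_{UD}$ be the results of inserting $DU$ and $UD$ at the places $i,i+1$.

**Lemma 2.1.1.**

*(a) The difference $l_\eta(S'_{DU})-q\,l_\eta(S'_{UD})$ equals $l_{\eta\setminus i}(S')$ if $(i,i+1)$ is an undotted cap of $\eta$. Otherwise it is $0$.*

*(b) $l_{\eta^*}(S\mathbin\triangle\{1\})=l_\eta(S)$.*

*(c) If $l_\eta(S)\ne0$, then $2h\notin S$. If moreover $|S|=h$, then $1\in S$.*

*(d) All exponents in $\omega(S)$ are congruent to $|\eta|$ modulo $2$, the vertices being numbered $1,\dots,2h$.*

*Proof:* Consider the free $\mathbb Z[q]$-module on strings of length $2h$. In a string $S$, match each $D$ with a later $U$, as with brackets. The unmatched letters form a string $U\cdots UD\cdots D$. Join its letters $U$ in consecutive pairs, starting from the left.

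Let $\pi_S$ be the tensor product of a factor $DU-q\,UD$ for each matched pair, a factor $UU-q\,DD$ for each joined pair, and the remaining letters. The $\pi_S$ form a basis, by triangularity with respect to $\sum_{i\in S}i$. Let $l'_\eta$ be the coefficient of $\pi_{A(\eta)}$ in this basis.

Inserting $DU-q\,UD$ at the places $i,i+1$ sends $\pi_{S'}$ to $\pi_{S'_{DU}}$. This gives (a) for $l'$. Inserting $UU-q\,DD$ at the left gives the analogous identity for a dotted cap $(1,2)$. The strings ending in $D$ span the same submodule as the $\pi_S$ with $2h\in S$, so $l'_\eta$ vanishes on them. These three facts imply (1.2.1) for $l'$. Hence $l'=l$.

Exchanging $U$ and $D$ in the first place sends $\pi_S$ to $\pi_{S\triangle\{1\}}$, which proves (b). Part (c) is immediate from (1.2.1).

In $\pi_S$, each factor $q$ accompanies an odd change of $\sum_{i\in S} i$ and an even change of $|S|$. So if $l_\eta(S)\neq0$, it has the parity of $\sum_{i\in S} i-\sum_{i\in A(\eta)} i$, and $h-|S|$ has the parity of the number of dots. Dotted caps have odd left ends, and $\gamma(i)\equiv i \pmod 2$. This gives (d). $\square$

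### 2.2. The state sum as a linear functional

In $\mathbb Q(q)[Z_e]$, define linear forms $X_i,Y_i$ by
$$Z_i=X_i+qY_i,\qquad Z_{i-1}=qX_i+Y_i .$$
These agree with the functions of §1.3. Let $R$ be the quotient by all the products $X_iY_i$. We give $R$ the $\mathbb Z/2$-grading in which $q$ is odd and $Z_e$ has parity $e$. Then $X_i$ has parity $i$ and $Y_i$ has parity $i-1$.

Call a product $f_1\cdots f_r$ of linear forms *ordered* if every index $e$ occurring in $f_j$ is at most every index occurring in $f_{j+1}$. The atoms of a word form an ordered product.

**Proposition 2.2.1.** *There is a linear functional $\Phi_\lambda$ on the degree $r$ part of $R$ which is given by (1.3.1) on every ordered product. It shifts parity by $|\lambda|$.*

*Proof:* Define $\Phi_\lambda$ on the polynomial ring by applying (1.3.1) to ordered monomials. By multilinearity, (1.3.1) holds for all ordered products. We must show that $\Phi_\lambda$ kills every monomial multiple of $X_iY_i$, which is proportional to
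$$(1+q^2)Z_{i-1}Z_i-qZ_{i-1}^2-qZ_i^2 .$$
In each of the three terms, put these two factors in the same adjacent slots, between the variables with $e\le i-1$ and those with $e\ge i$.

A state giving the two slots the same color contributes $0$, because $X_iY_i$ vanishes on every path. Group the other states in pairs by exchanging the two colors $g<g'$. Let $\alpha$ and $\beta$ be the values of $Z_i/Z_{i-1}$ on $\gamma_g$ and $\gamma_{g'}$. The pair contributes a multiple of
$$(1+q^2)(\beta+q^{-2}\alpha)-q(1+q^{-2})(1+\alpha\beta)=(1+q^{-2})(\alpha-q)(1-q\beta).$$
This vanishes, because at every vertex either $\gamma_g$ goes up or $\gamma_{g'}$ goes down.

If the cluster $\lambda_g$ ends at the vertex $d$, then $\gamma_{\pm g}(e)\equiv e+d\pmod 2$. The assertion on parity now follows from Lemma 2.1.1(d). $\square$

For an admissible word, put $[w]=q^{\ell(w)}f_1\cdots f_r\in R$. For the other nonnegative words, put $[w]=0$. In $R$ we have $X_iZ_i^{k-1}=X_i^k$ and $Z_{i-1}^{k-1}Y_i=Y_i^k$. Theorem 1.3.2 now reads
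$$P_{L(\lambda)}(w)=\Phi_\lambda([w]).$$
Both sides change by the same power of $q$ under the exchanges of Lemma 1.1.1(a). So we may freely reorder letters at different positions.

### 2.3. Removing a cap and reflecting at the origin

Put $\Pi_i=X_i-qX_{i+1}$. Write $f^\downarrow$ for the result of lowering all indices in $f$ by $2$.

**Proposition 2.3.1.** *Let $f'$ be a polynomial in the $Z_e$ with $e\le i-1$, and $f''$ a polynomial in the $Z_e$ with $e\ge i+1$, such that $f'f''$ is homogeneous of degree $r-1$. Then*
$$\Phi_\lambda(f'\,\Pi_i\,f'')=\begin{cases}\Phi_{\lambda\setminus i}(f'f''^{\downarrow})&\text{if }(i,i+1)\text{ is an undotted cap},\\0&\text{otherwise.}\end{cases}$$
*The same holds for $\lambda^\pm$.*

*Proof:* We may assume that $f'$ and $f''$ are monomials, so that the product is ordered. Consider a path with $\gamma(i-1)=y$. The value of $\Pi_i$ is $q^{y-1}$ if the steps at $i,i+1$ are $DU$, and $-q^{y+1}$ if they are $UD$. Otherwise it is $0$.

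By Lemma 2.1.1(c), the color $g$ of $\Pi_i$ must therefore be nonnegative, and $\lambda_g$ must contain both vertices. Sum over $S_g=S'_{DU}$ and $S_g=S'_{UD}$, keeping everything else fixed. The other factors have the same values in the two states. By Lemma 2.1.1(a), the sum of the two values of $\omega(S_g)\Pi_i(\gamma_g)$ is the weight $\omega(S')$ for $\lambda\setminus i$ in the first case of the proposition. In the second case it is $0$.

It remains to compare the other factors with those for $\lambda\setminus i$. A factor of $f''$ with color less than $g$ has an extra $q^2$, since its path goes up at both deleted vertices. So does a factor of $f'$ with color greater than $g$, since its path goes down there. The remaining factors are unchanged. The extra powers of $q$ cancel exactly against the inversions of $c$ involving $\Pi_i$. The number of negative colors is unchanged. $\square$

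**Proposition 2.3.2.** *In types B and D the following hold.*

*(a) If $f$ is a polynomial of degree $r-1$ in the $Z_e$ with $e\ge1$, then $\Phi_{\lambda^*}(X_1f)=\Phi_\lambda(qY_1f)$. In particular, $\Phi_\lambda$ and $\Phi_{\lambda^*}$ agree on polynomials in these variables.*

*(b) In type $\mathrm D_0$, let $\lambda^\sigma$ be the label of $L(\lambda)^\sigma$. If $f$ is a polynomial of degree $r-1$ in the $Z_e$ with $e\ge2$, then*
$$\Phi_{\lambda^\sigma}(Y_2f)-q\,\Phi_\lambda(X_2f)=\begin{cases}\Phi_{\lambda\setminus1}(f^\downarrow)&\text{if }(1,2)\text{ is a cap},\\0&\text{otherwise.}\end{cases}$$

*Proof:* We first claim that if the first factor is $Z_1$, then changing its color from $g>0$ to $-g$ does not change the contribution of a state. Let $H=h_0+\dots+h_{g-1}$, and let $j$ be the number of other factors with color $-g$. Then:

- $\operatorname{inv}(c)$ drops by $j+H$;
- $j_g(j_g+1)$ rises by $2(j+1)$;
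- the height at edge $1$ changes from $g+2H-1$ to $g+1$.

The total change of the exponent is zero, which proves the claim.

(a) Where they are nonzero, $X_1$ and $qY_1$ both equal $Z_1$. The first is nonzero for positive colors, and for color $0$ when $1\in S_0$. The second is nonzero in the complementary cases.

Now negate the first color and, if $h_0>0$, replace $S_0$ by $S_0\mathbin\triangle\{1\}$. The second operation does not change $\gamma_0$ on the edges $e\geq1$. By Lemma 2.1.1(b), it turns the weight $\omega$ for $\lambda^*$ into that for $\lambda$. Together with the claim, this matches the terms on the two sides. The last assertion follows from $Z_1=X_1+qY_1$.

(b) Suppose $h_0>0$. By (a) we may assume that the cap at vertex $1$ is undotted. We have
$$Y_2-qX_2=\Pi_1+(qY_1-qX_2).$$
By (a), the left side of (b) is $\Phi_\lambda(\Pi_1f)+\Phi_{\lambda^*}(\Pi_1f)$. Proposition 2.3.1 now applies.

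Suppose $h_0=0$. Then $qX_2$ equals $Z_1$ for positive colors and vanishes for negative ones, and the opposite holds for $Y_2$. Negating the first color changes the parity of the number of negative colors. So the two terms cancel by the claim. $\square$

### 2.4. The exchange relation

**Proposition 2.4.1.** *Let $u,v$ be nonnegative words. For every position $a$,*
$$[u\mathsf X_av]+q[u\mathsf Y_av]=q[u\mathsf X_{a+1}v]+[u\mathsf Y_{a+1}v].\tag{2.4.2}$$
*Moreover, there is a constant $c$ such that $[u\mathsf X_av]$ has parity $a+c$ and $[u\mathsf Y_av]$ has parity $a-1+c$, for all $a$.*

*Proof:* If $uv$ is not admissible, all terms vanish. Assume that it is admissible.

Call the plus letters of $u$ and the minus letters of $v$ letters of the *first kind*, and the others letters of the *second kind*. For $z=a\pm\frac12$, let $t(z)$ be the number of letters of the first kind below $z$ plus the number of letters of the second kind above $z$. In types B and D, add $n$ to this number. Let $Z_{(z)}$ be the variable of the edge containing $z$. We prove that
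$$
\begin{aligned}
[u\mathsf X_av]+q[u\mathsf Y_av]&=q^{t(a+\frac12)}Z_{(a+\frac12)}[uv],\\
q[u\mathsf X_av]+[u\mathsf Y_av]&=q^{t(a-\frac12)}Z_{(a-\frac12)}[uv],
\end{aligned}\tag{2.4.3}
$$
omitting the second identity for $a=0$ in type D. These identities imply (2.4.2). Each nonzero term on the left has the parity of the right side, so they also imply the statement on parity.

Suppose that $uv$ has $k$ pairs at $a$, and has $\alpha$ letters of the first kind and $\beta$ of the second kind there. Leave aside $a=0$ in type D. Counting inversions shows that inserting either pair raises $\ell$ by
$$t(a+\tfrac12)+k-\alpha=t(a-\tfrac12)+k-\beta .$$
If $uv$ has no letters at $a$, then (2.4.3) is the definition of $X_i$ and $Y_i$. Otherwise exactly one of the two insertions is admissible. The possible cases are as follows.

| letters of $uv$ at $a$ | new factor | $(\alpha-k,\beta-k)$ if $\mathsf X_a$ is admissible | $(\alpha-k,\beta-k)$ if $\mathsf Y_a$ is admissible |
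|---|---|---|---|
| $\mathsf X_a^k$ | $X_i$ | $(0,0)$ | $(1,-1)$ |
| $\mathsf Y_a^k$ | $Y_i$ | $(-1,1)$ | $(0,0)$ |
| an odd number | $Z_e$ | $(0,1)$ | $(1,0)$ |

In each case, (2.4.3) follows from
$$X_iZ_i=X_i^2,\quad X_iZ_{i-1}=qX_i^2,\quad Y_iZ_{i-1}=Y_i^2,\quad Y_iZ_i=qY_i^2 .$$

Finally, let $a=0$ in type D. The new minus letter creates $k+1$ fewer inversions than counted above, while the correction term in $\ell$ rises by $2k+\kappa(0)$ instead of $k$. In type $\mathrm D_1$ the computation is therefore unchanged. In type $\mathrm D_0$ the increase of $\ell$ is smaller by $1$. We are then in the second row of the table, allowing $k=0$, and the new factor is $Z_1$ in place of $Y_1$. This again gives the first identity. $\square$

## 3. Recollections

### 3.1. Translation functors

Let $V$ be the natural module in types B and D, and the sum of the natural module and its dual in type A. A translation functor $\theta$ sends $M$ to the summand of $V\otimes M$ with a prescribed core. In type A we number the vertices of the two cores so that they agree far to the left.

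The following is known. For type A see [Br, BS]. For types B and D see [GS1, GS2], and also [GH, §§6–7]. Some of these statements appear there in the adjoint form, for projective modules.

**Proposition 3.1.1.** *In (a) and (b), assume $a>0$ in types B and D.*

*(a) Suppose exactly one of $\kappa(a),\kappa(a+1)$ is nonzero, and $\theta$ exchanges these two values. Then $\theta L(\lambda)=L(\lambda)$.*

*(b) Suppose $a,a+1$ are the vertices $i,i+1$, and $\theta$ creates the values $\kappa(a)=-1$, $\kappa(a+1)=1$. Then $\theta L(\lambda)=L(\lambda\setminus i)$ if $(i,i+1)$ is an undotted cap. Otherwise $\theta L(\lambda)=0$.*

*(c) In type B, suppose $\kappa(\frac12)=0$ and $\theta$ preserves the core. Then $\theta L(\lambda)=L(\lambda^*)$.*

*(d) In type $\mathrm D_0$, suppose $\kappa(1)=0$ and $\theta$ creates the values $\kappa(0)=1$, $\kappa(1)=-1$. Then $\theta L(\lambda)=L(\lambda\setminus1)$ if $(1,2)$ is a cap. Otherwise $\theta L(\lambda)=0$.*

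*(e) In type $\mathrm D_1$, suppose $\kappa(1)=0$. Let $\theta$ exchange $\kappa(0)$ and $\kappa(1)$, and let $\theta'$ exchange them back. Then $\theta L(\lambda)$ is $L(\lambda)$ if $\lambda\ne\lambda^*$, and is $L(\lambda^+)\oplus L(\lambda^-)$ otherwise. Moreover, $\theta'\theta L(\lambda)=L(\lambda)\oplus L(\lambda^*)$.*

*The signs of the labels $\lambda^\pm$ are preserved in (a) and (b).*

The sums in (e) are direct because simple modules with the same parity of $|\lambda|$ have no extensions; see [GH, §1.3].

### 3.2. The Duflo–Serganova functor

Let $\alpha=\delta_j-\delta_{j+1}$ with $(\epsilon_j,\epsilon_{j+1})=(+,-)$, and let $F$ be a root vector for $-\alpha$. Then $DS(M)=\ker F/\operatorname{im}F$ is a module over the superalgebra $\mathfrak g'$ of the same type, with $(m,n)$ replaced by $(m-1,n-1)$.

The functor $DS$ is symmetric monoidal and preserves cores. The weights of $DS(M)$ have the form $\mu'+k\alpha$, where $\mu'$ is a weight of $\mathfrak g'$. So $DS(M)=\bigoplus_k DS_k(M)$ as a $\mathfrak g'$-module.

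**Proposition 3.2.1** (Heidersdorf–Weissauer [HW], Gorelik–Heidersdorf [GH, Theorem B]; see also [GHSS]).

*(a) If $L(\nu)$ is a composition factor of $DS_k(L(\lambda))$, then the parity of $k+|\nu|$ depends only on $\lambda$.*

*(b) In type A, the composition factors of $DS(L(\lambda))$ are the $L(\nu)$ with $\nu$ obtained from $\lambda$ by erasing one outermost cap. Each occurs once.*

Here $k \bmod 2$ is the parity shift of the composition factor. Up to a sign depending only on the core, $(-1)^{|\nu|}$ is the function called $\operatorname{dex}$ in [GH]. Thus (a) is the statement that $DS$ preserves $\operatorname{dex}$.

## 4. Proof of the main theorem

In types B and D, let $a_0$ be the smallest positive position, $\frac12$ or $1$. In type A, the phrase "above $a_0$" will impose no condition.

For an admissible word $w$, call a degree *expected* if it has the parity of $[w]$ plus $|\lambda|$. By Proposition 2.2.1, the theorem predicts cohomology in expected degrees only.

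### 4.1. Standard words

Call an admissible word *standard* if the letters at each position $a$ above $a_0$ form one of $\varnothing$, $a^+$, $a^-$, $\mathsf X_a$, and if in type D it has no pair at $0$.

**Proposition 4.1.1.** *Theorem 1.3.2 holds for standard words.*

**A. Two tools.** Take a $\mathfrak b$-stable flag in $V$ with successive weights $\delta_1,\dots,\delta_N,(0),-\delta_N,\dots,-\delta_1$. It filters the complex computing $H_{w}(\theta L)=H_{w}(V\otimes L)$. The graded pieces compute $H^\bullet(\mathfrak n,L)_{\mu-\xi}$, where $\xi$ runs through these weights in order, starting with the subcomplex.

The corresponding words are obtained from $w$ by changing one $a_i$ by $\pm1$. In type B, $w$ itself also occurs. We call these words the *neighbors* of $w$. A neighbor contributes only if it has the core of $L$ and becomes admissible after (1.1.2).

We also use two consequences of the long exact sequence of a short exact sequence of complexes $0\to C'\to C\to C''\to0$.

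- If $H(C')$ and $H(C'')$ lie in the same parity, then $P(C)=P(C')+P(C'')$.
- We always have $P(C')\le P(C)+qP(C'')$ coefficientwise. Equality holds if $H(C)$ and $H(C'')$ lie in opposite parities.

**B. Typical modules.** We prove Proposition 4.1.1 by induction on $r$, for all cores at once. For each $r$, we treat type $\mathrm D_0$ before type $\mathrm D_1$.

Let $r=0$. The word $w_0$ of the highest weight has $\operatorname{inv}(w_0)=0$ and $P_L(w_0)=1$. Every admissible word with this core is a reordering of $w_0^+$. So Lemma 1.1.1 gives $P_L(w)=q^{\operatorname{inv}(w)}$, except when $L=L(\varnothing^-)$.

In that case we get $0$, as required. Indeed, $\sigma$ preserves height, so the highest weight of $L(\varnothing^+)$ is not a weight of any cochain with values in $L(\varnothing^-)$.

From now on $r>0$ and $L=L(\lambda)$.

**C. Two moves.** Let $a$ be a position, positive in types B and D. Let $u$ be a nonnegative word with no letters at $a$ or $a+1$.

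*Moving a core letter.* Let $w=u\,a^\epsilon(a^{-\epsilon}a^\epsilon)^k$. By Proposition 3.1.1(a), $L=\theta\tilde L$, where $\tilde L$ has the same diagram and has the core value at $a+1$. The contributing neighbors arise by raising the first or the last $a^\epsilon$ to $(a+1)^\epsilon$.

If $k=0$, there is one such neighbor $\tilde w$, and
$$H_w(L)=H_{\tilde w}(\tilde L),\qquad [w]=[\tilde w],\qquad \operatorname{inv}(w)=\operatorname{inv}(\tilde w).\tag{4.1.2}$$
If $k>0$, there are two. Let $i$ be the number of the vertex $a$ for $\tilde L$. One neighbor has $k$ more inversions than $w$ and contains $\mathsf X_a^k$. The other has as many inversions as $w$ and contains $\mathsf Y_a^k$. Their classes in $R$ have the same parity, and they add up to $[w]$ because
$$q^kX_i^k+Y_i^k=Z_{i-1}^k .\tag{4.1.3}$$
So the theorem for these two words implies the theorem for $w$.

*Moving a pair.* Let $w_0=u\mathsf X_a^k$ with $k\geq1$, and let $a,a+1$ be the vertices $i,i+1$. Take $\theta$ as in Proposition 3.1.1(b), and put
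$$w'=u\,(a+1)^+a^-\,\mathsf X_a^{k-1}.$$
The contributing neighbors of $w'$ are $w_0$, which gives the subcomplex, and
$$w_1=u\,\mathsf X_{a+1}\mathsf X_a^{k-1},\qquad w_2=u\,(a+1)^+\mathsf Y_a^{k-1}(a+1)^- .$$
For $k=1$ the last two coincide, and we omit $w_2$.

Counting inversions gives $\ell(w_0)=\ell(w_1)=\ell(w')+k-1$ and $\ell(w_2)=\ell(w')$. Let $f'$ and $f''$ be the products of the atoms at positions below $a$ and above $a+1$. By (4.1.3),
$$[w_0]-q[w_1]-q[w_2]=q^{\ell(w')}f'Z_{i-1}^{k-1}\,\Pi_i\,f'',\qquad [w']=q^{\ell(w')}f'Z_{i-1}^{k-1}f''^\downarrow .$$
All terms on the left of the first identity have the same parity.

In our applications $w'$ is standard, of atypicality $r-1$. So induction, together with Propositions 2.3.1 and 3.1.1(b), gives
$$P_{\theta L}(w')=\Phi_\lambda\big([w_0]-q[w_1]-q[w_2]\big).\tag{4.1.4}$$
By §A, the unexpected part of $P_L(w_0)$ is at most $q$ times that of $P_L(w_1)+P_L(w_2)$. If the latter vanishes, then
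$$P_L(w_0)=P_{\theta L}(w')+qP_L(w_1)+qP_L(w_2).\tag{4.1.5}$$

**D. Words with a pair above $a_0$.** Let $w$ be such a standard word, and let $a$ be the highest position carrying a pair. Using (4.1.2), shift the single letters above $a$ to the right until the position $a+1$ is empty. Then move the pair, with $k=1$. This produces another standard word $w_1$ with a pair above $a_0$, for a module with the same diagram. The process can be repeated indefinitely.

Multiply all Poincaré polynomials by $q^{-\operatorname{inv}}$. The normalized polynomials are unchanged by reorderings, and their exponents are bounded below by a constant depending only on $\mathfrak g$. Their unexpected parts $B$ satisfy $B(w)\le qB(w_1)$. Iterating this gives $B=0$.

Hence (4.1.5) holds at every step. By (4.1.4), the difference $\Delta$ between the normalized sides of the theorem satisfies $\Delta(w)=q\Delta(w_1)$. The exponents of $\Delta$ are also bounded below, since each path $\gamma_g$ is bounded below. Therefore $\Delta=0$. This completes type A.

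**E. Words with all pairs at $a_0$.** By (4.1.2), we may assume that the position $a_0+1$ is empty.

If the letters at $a_0$ form $\mathsf X_{a_0}^r$, we move a pair. The words $w_1,w_2$ are covered by §D, so (4.1.4) and (4.1.5) give the theorem.

If $\kappa(a_0)\ne0$, we move the core letter. This reduces us to the cases $\mathsf X_{a_0}^r$ and $\mathsf Y_{a_0}^r$, within the same type.

It remains to treat $\mathsf Y_{a_0}^r$. Below, $u$ is a word of single letters at positions above $a_0$.

*Type B.* Let $w=u\mathsf Y_{1/2}^r$. By Proposition 3.1.1(c), $L=\theta L(\lambda^*)$. Let $\mathfrak l\oplus\mathfrak u$ be the minimal parabolic subalgebra of the last simple root, so that $[\mathfrak l,\mathfrak l]=\mathfrak{so}(3)$. Since $w$ ends with $(\frac12)^+$, the space $H_w(M)$ is the multiplicity space of a one-dimensional $\mathfrak l$-module in $H^\bullet(\mathfrak u,M)$.

Filter $V$ by submodules for this parabolic subalgebra. The three-dimensional quotient contributes the single neighbor ending with $(\frac32)^+$, which has the wrong core. The other quotients change one of the first $N-1$ letters.

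To preserve the core, we must replace some $\frac12$ by $-\frac12$. The result is admissible after (1.1.2) only if this is the first letter of $\mathsf Y^r_{1/2}$. That neighbor has $r$ fewer inversions than $w$, and (1.1.2) turns it into $u\mathsf X^r_{1/2}$. By the case already proved and Proposition 2.3.2(a),
$$P_L(w)=q^{\ell(w)-r}\,\Phi_{\lambda^*}(X_1^r)=q^{\ell(w)}\,\Phi_\lambda(Y_1^r).$$

*Type $\mathrm D_0$.* Here position $1$ is vertex $2$. Take $\theta$ as in Proposition 3.1.1(d), and put $w'=u\,0^+1^-\mathsf X_1^{r-1}$. Lowering a letter $1^-$ to $0^-$ gives an inadmissible word. So the contributing neighbors are
$$w_0=u\,(-1)^+1^-\mathsf X_1^{r-1},\qquad w_1=u\mathsf X_1^r ,$$
and $w_0$ gives the subcomplex. We have $\ell(w_1)=\ell(w')$ and $\ell(w_0)=\ell(w')+r-1$.

By induction and Proposition 2.3.2(b),
$$P_{\theta L}(w')=q^{\ell(w')}\big(\Phi_{\lambda^\sigma}(Y_2Z_2^{r-1})-q\,\Phi_\lambda(X_2Z_2^{r-1})\big).$$
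We already know that $P_L(w_1)=q^{\ell(w')}\Phi_\lambda(X_2Z_2^{r-1})$, and this has the opposite parity. So §A gives
$$P_L(w_0)=q^{\ell(w')}\Phi_{\lambda^\sigma}(Y_2Z_2^{r-1})=q^{\ell(w_0)}\Phi_{\lambda^\sigma}(Y_2^r).$$
Since $w_0^+=u\mathsf Y_1^r$, by (1.1.2) this is the theorem for $L^\sigma$ and $u\mathsf Y_1^r$.

*Type $\mathrm D_1$.* Take $\theta,\theta'$ as in Proposition 3.1.1(e), and put
$$w_Y=u\,0^+\mathsf Y_1^r,\qquad w_X=u\,\mathsf X_1^r0^+,\qquad w'=u\,1^+\mathsf Y_1^r .$$
Then $[w_Y]=q^{\ell(w')}(qY_1)^r$ and $[w_X]=q^{\ell(w')}X_1^r$. The word $w'$ is standard of type $\mathrm D_0$, so
$$P_{\theta L}(w')=q^{\ell(w')}\Phi_\lambda(Z_1^r)=\Phi_\lambda([w_X]+[w_Y]).$$

The only neighbor of $w_Y$ contributing to $H_{w_Y}(\theta'\theta L)$ is $w'$. Indeed, changing $0^+$ to $(-1)^+$, or $1^-$ to $0^-$, destroys admissibility. Since $L$ is a summand of $\theta'\theta L$, the space $H_{w_Y}(L)$ is a summand of $H_{w'}(\theta L)$. It therefore lies in expected degrees.

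The contributing neighbors of $w'$ are $w_X$ and $w_Y$, and their cohomology has the same parity. Hence $P_{\theta L}(w')=P_L(w_X)+P_L(w_Y)$. The theorem is known for $w_X$, so it follows for $w_Y$.

This proves Proposition 4.1.1. $\square$

### 4.2. Arbitrary Borel subalgebra

We now use induction on $N$, so we assume the theorem for the superalgebra $\mathfrak g'$ of §3.2.

**A. The odd reflection.** Fix nonnegative words $u,v$ of total length $N-2$ such that $uv$ is admissible and has the core of $L=L(\lambda)$. Put
$$p_a=P_L(u\mathsf X_av),\qquad p'_a=P_L(u\mathsf Y_av).$$
In type A, we now let $a_0$ be any position so far to the left that both sides of the theorem vanish for $u\mathsf Y_{a_0}v$. Such positions exist. On the right side, all paths go down far to the left. On the left side, this follows from the finite-dimensionality of the complex $K$ below.

**Proposition 4.2.1.** *Suppose the theorem holds for $u\mathsf Y_{a_0}v$ and for all $u\mathsf X_av$ with $a\ge a_0$. Then it holds for all $u\mathsf Y_av$ with $a\ge a_0$. In type D it also holds for $u\mathsf X_0v$ and $u\mathsf Y_0v$.*

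The proof occupies §§B–D.

**B. A module over $\mathbb C[x,y]$.** Let $\mathfrak n$ and $\mathfrak n'$ be the nilradicals for the words $u\mathsf X_av$ and $u\mathsf Y_av$. They differ by the odd reflection in a root $\alpha$. Let $E,F$ be root vectors for $\alpha,-\alpha$, and put $\mathfrak u=\mathfrak n\cap\mathfrak n'$.

Let $\mu_a$ be the weight of $u\mathsf X_av$. Then $\mu_{a+1}=\mu_a+\alpha$ and $(\mu_a,\alpha)=0$. The word $u\mathsf Y_av$ has weight $\mu_{a-1}$, because the reflection adds $\alpha$ to $\rho$. Put
$$K=\bigoplus_aK_a,\qquad K_a=C^\bullet(\mathfrak u,L)_{\mu_a}.$$
This complex is finite-dimensional, since some element of $\mathfrak h$ vanishes on $\alpha$ and is positive on all roots of $\mathfrak u$.

The element $[E,F]$ acts on $K$ by zero. With the usual signs, $d$, $E$ and $F$ are therefore anticommuting operators of square zero. Consider the complex
$$\big(K\otimes\mathbb C[x,y],\ d+xE+yF\big),$$
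where $x$ and $y$ have degree $1$ and weights $-\alpha$ and $\alpha$. Modulo $y$, it is the part of $C^\bullet(\mathfrak n,L)$ with the weights $\mu_a$. Modulo $x$, it is the corresponding part of $C^\bullet(\mathfrak n',L)$.

Let $\mathcal H_a$ be its cohomology in weight $\mu_a$. We obtain long exact sequences
$$\cdots\to\mathcal H^{i-1}_{a-1}\xrightarrow{\,y\,}\mathcal H^i_a\to H^i_{u\mathsf X_av}(L)\to\mathcal H^i_{a-1}\xrightarrow{\,y\,}\cdots,$$
$$\cdots\to\mathcal H^{i-1}_{a}\xrightarrow{\,x\,}\mathcal H^i_{a-1}\to H^i_{u\mathsf Y_av}(L)\to\mathcal H^i_{a}\xrightarrow{\,x\,}\cdots .$$

By Proposition 2.4.1, there is a constant $c$ such that the expected degrees are $a+c+2\mathbb Z$ for $u\mathsf X_av$ and $a-1+c+2\mathbb Z$ for $u\mathsf Y_av$. Call $\mathcal H_a^i$ *good* if $i\in a+c+2\mathbb Z$, and *bad* otherwise. Both $x$ and $y$ preserve this decomposition.

For $a\ge a_0$, the hypothesis on $u\mathsf X_av$ shows that $y:\mathcal H_{a-1}\to\mathcal H_a$ is surjective on the bad parts and injective on the good parts. The hypothesis on $u\mathsf Y_{a_0}v$ shows that $x:\mathcal H_{a_0}\to\mathcal H_{a_0-1}$ is surjective on the bad parts.

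So $xy$ is surjective on the bad part of $\mathcal H_{a_0-1}$. As $xy$ raises degrees, this part is zero. It follows that, for all $a\ge a_0-1$, the space $\mathcal H_a$ is good and $y$ is injective on it.

**C. Injectivity of $x$.** We first show that, for large $b$, the space $H_{u\mathsf Y_bv}(L)$ lies in a single parity.

For such $b$, it is the cohomology of $\bigoplus_aK_a\,y^{b-1-a}$ with differential $d+yF$, and all of $K$ occurs in this sum. Filter by the cochain degree in $K$, and take cohomology with respect to $F$ first.

The Lie superalgebra $DS(\mathfrak u)$ is the nilradical of the Borel subalgebra of $\mathfrak g'$ belonging to the word $uv$. Since $DS$ is symmetric monoidal, the second page is
$$\bigoplus_kH^\bullet_{uv}\big(DS_k(L)\big).\tag{4.2.2}$$
A class of degree $j$ in the $k$-th summand has total degree $j-k$ plus a constant.

By the theorem for $\mathfrak g'$, a composition factor $L(\nu)$ of $DS_k(L)$ contributes only when $j$ has the parity of $[uv]$ plus $|\nu|$. By Proposition 3.2.1(a), all of (4.2.2) therefore lies in one total parity. This proves the assertion, and it shows that the spectral sequence degenerates.

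Now suppose that $xz=0$ for some nonzero $z\in\mathcal H_a$ with $a\ge a_0$. For large $b$, the element $y^{b-a}z\in\mathcal H_b$ is nonzero and is killed by $x$. It gives a class of unexpected degree in $H_{u\mathsf Y_bv}(L)$.

On the other hand, $p_b=0$ for large $b$, since $K$ is finite-dimensional. So $y:\mathcal H_{b-1}\to\mathcal H_b$ is bijective, and $x\mathcal H_b=xy\mathcal H_{b-1}$. This image misses the lowest degree of the nonzero space $\mathcal H_{b-1}$. So $H_{u\mathsf Y_bv}(L)$ also contains a class of expected degree, which is a contradiction.

Thus $x$ is injective on $\mathcal H_a$ for all $a\ge a_0$.

**D. End of the proof of Proposition 4.2.1.** Let $n_a$ be the Poincaré series of $\mathcal H_a$. For $a\ge a_0$, the two long exact sequences now give
$$p_a=n_a-qn_{a-1},\qquad p'_a=n_{a-1}-qn_a .\tag{4.2.3}$$
Consequently
$$p_a+qp_a'=(1-q^2)n_a=qp_{a+1}+p'_{a+1}.\tag{4.2.4}$$
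By (2.4.2), the right sides of the theorem satisfy the same relation. Induction on $a$, starting from $a_0$, proves the theorem for $u\mathsf Y_av$.

In type D, one of $u\mathsf X_0v$ and $u\mathsf Y_0v$ is inadmissible. So one of the maps $x:\mathcal H_0\to\mathcal H_{-1}$ and $y:\mathcal H_{-1}\to\mathcal H_0$ is bijective. Their composite $yx$ is injective, since it also factors as $\mathcal H_0\to\mathcal H_1\to\mathcal H_0$. Hence both maps are injective.

So (4.2.3) and (4.2.4) hold for $a=0$ as well. Comparison with (2.4.2) proves the theorem for the other word. $\square$

**E. Completion of the proof of Theorem 1.3.2.** We induct lexicographically on three numbers attached to an admissible word $w$:

1. the number of letters at position $0$, in type D;
2. the number of letters above $a_0$;
3. the number of occurrences of a minus letter before a plus letter, both above $a_0$.

In type A, as before, all letters count as lying above $a_0$.

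Suppose we are in type D and $w$ has a pair at $0$. After reordering, $w$ is $u\mathsf X_0v$ or $u\mathsf Y_0v$. The words in the hypothesis of Proposition 4.2.1 have a smaller first number, so that proposition applies.

Otherwise, reorder $w$ so that the letters above $a_0$ come first. If the third number is zero, then $w$ is standard and Proposition 4.1.1 applies. If it is not zero, then $w=u\,b^-b'^+v$ with $b,b'$ above $a_0$.

When $b\ne b'$, exchanging these two letters lowers the third number. When $b=b'$, we have $w=u\mathsf Y_bv$. The words in the hypothesis of Proposition 4.2.1 then have a smaller second number, or the same second number and a smaller third one. In type A, the hypothesis on $u\mathsf Y_{a_0}v$ holds by the choice of $a_0$. So Proposition 4.2.1 applies again. $\square$

### 4.3. Multiplicities and parabolic subalgebras

For $L=L(\lambda)$ with $r>0$, let $m(L)$ be the sum of the weights of all states at $q=1$. For $r=0$, put $m(L)=1$. Negating the first color shows that $L(\lambda^+)$ and $L(\lambda^-)$ have the same value of $m$.

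**Corollary 4.3.1.**

*(a) For every Borel subalgebra, each weight of $H^\bullet(\mathfrak n,L)$ occurs in degrees of one parity. The largest total multiplicity of a weight is exactly $m(L)$.*

*(b) In type A,*
$$m(L)=\frac{r!}{\prod_C h(C)},$$
*where $C$ runs over the caps and $h(C)$ is the number of caps weakly inside $C$. Thus the spectrum is simple if and only if the caps form one nested chain.*

*(c) In all three types, $H^\bullet(\mathfrak n,\mathbb C)$ has simple spectrum for every Borel subalgebra.*

*Proof:* (a) The statement on parity follows from Proposition 2.2.1. At $q=1$ every atom takes the value $0$ or $1$, which gives the upper bound.

To attain it, choose $r$ disjoint pairs of slots of opposite signs in $\epsilon$, and fill the other slots with the core letters. Give the pairs distinct values $a$ of large absolute value. Take $a$ positive if the minus slot comes first, and negative otherwise.

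In type A, the atoms are then $Y_i$ far to the right or $X_i$ far to the left. In types B and D, after (1.1.2), they are all $Y_i$ far to the right. These atoms are nonzero on every path.

(b) Apply the degenerate spectral sequence (4.2.2) to a word whose pairs are all of the form $\mathsf Y_b$, at distinct large positions. By Proposition 3.2.1(b), we get $m(L(\lambda))=\sum_\nu m(L(\nu))$, summed over the ways to erase an outermost cap. So $m(L)$ counts the linear extensions of the forest of caps. The stated formula is the hook formula for forests; compare the superdimension formula in [HW].

(c) For the trivial module in type A, the caps form one nested chain. In types B and D, we may take all caps dotted and of the form $(2i-1,2i)$. Then (1.2.1) leaves only the state with $S_0=\varnothing$ and all colors $0$, and $l_{\lambda_0}(\varnothing)=1$. $\square$

**Corollary 4.3.2.** *Let $\mathfrak l\oplus\mathfrak u\supset\mathfrak b$ be a parabolic subalgebra with $\mathfrak l$ purely even. For an $\mathfrak l$-dominant weight $\mu$, the multiplicity of the simple $\mathfrak l$-module of highest weight $\mu$ in $H^i(\mathfrak u,L)$ equals $\dim H^i(\mathfrak n,L)_\mu$. It is therefore given by Theorem 1.3.2. The generating series of these multiplicities, in the variables $q^i$ and $e^\mu$, is a rational function.*

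*Proof:* Consider the Hochschild–Serre spectral sequence for $\mathfrak u\subset\mathfrak n$. By Kostant's theorem for $\mathfrak l$, only $H^0(\mathfrak n\cap\mathfrak l,-)$ contributes in an $\mathfrak l$-dominant weight. This proves the first assertion.

For rationality, choose a bounded interval containing $0$, all caps and all positions with $\kappa\ne0$. Divide the words into finitely many classes by recording the letters whose positions lie in this interval, and the signs of the other $a_i$ together with the relative order of their positions.

Each class is the set of lattice points of a translated simplicial cone. On each class, $\ell$ and $\mathfrak l$-dominance are constant. The contribution of each state is either zero, or a fixed Laurent polynomial times a power of $q$ whose exponent is affine in the $a_i$. So the series is a finite sum of geometric series. $\square$

By [KP], the coordinate dg-algebra of the derived variety of complexes on a graded vector space $V^\bullet$ is $C^\bullet(\mathfrak u,\mathbb C)$, for a parabolic subalgebra of this kind in type A with Levi group $GL(V^\bullet)$. Each $L$ defines an equivariant perfect complex $C^\bullet(\mathfrak u,L)$ on this derived scheme. Its total degree differs from the cochain degree by a linear function of the weight. Corollary 4.3.2 therefore computes the cohomology of all these complexes, in each degree, as representations of $GL(V^\bullet)$.
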